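# Exact laser preparation of squeezed Fock states at arbitrary squeezing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laser control of a trapped ion in a squeezed Fock basis is limited by the optical wavelength. For Lamb-Dicke parameter $\eta$ and squeezing parameter $r$, the corrections to the engineered Jaynes-Cummings Hamiltonian grow as $\eta^2\cosh 2r$. We show theoretically that modulating a single beam within each trap period removes this limit. In the resolved-sideband limit, squeezed vacuum can be prepared exactly for all $\eta$ and $r$. So can squeezed Fock states and their superpositions, under a condition on $\eta$ that does not involve $r$. At $\eta=0.05$ this includes every $n\le6$ at any squeezing, with a pulse area within a factor of four of the minimum at large $r$. We also show that four flashes per period realize the squeezed Jaynes-Cummings Hamiltonian with corrections of order $\eta^2/\cosh 2r$, and that no waveform improves on this by more than a constant factor.

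---

Much of the control available over a quantum oscillator comes from its Jaynes-Cummings coupling to a spin. This coupling acts on one pair of levels at a time, with matrix element $\sqrt n$, which allows Fock states [1] and arbitrary finite superpositions [2] to be built pulse by pulse. Kienzler *et al.* [3] carried these methods over to the squeezed Fock states $|\zeta,n\rangle=S(r)|n\rangle$, where we take $S(r)=e^{r(a^2-a^{\dagger2})/2}$ and $\hbar=1$. Driving both first sidebands of a trapped ion, they approximated

$$H_-=\tfrac12\Omega_0(\sigma_+K+{\rm h.c.}),\qquad K=SaS^\dagger=a\cosh r+a^\dagger\sinh r, \tag{1}$$

and its counterpart $H_+$ with $K\to K^\dagger$. They reached $n=6$ at $r\simeq1$ and made a superposition of two levels. They also observed Rabi frequencies departing from $\sqrt n$, because the anti-squeezed wavefunction samples the curvature of the light wave. To leading order in $\eta$, their two-tone drive has matrix elements

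$$\sqrt n\,\big[1-\tfrac12 n\eta^2\cosh 2r+O(\eta^4)\big]. \tag{2}$$

The usable part of the ladder therefore shrinks exponentially with $r$.

Later experiments have produced 12.9 dB of squeezing with numerically optimized first-sideband pulses [4], superpositions of squeezed states [5], and control of highly excited motion outside the Lamb-Dicke regime [6,7]. The Law-Eberly construction extends to that regime [8]. However, finitely many single-sideband pulses give only finite superpositions of energy eigenstates, and thus never an exact squeezed state. Higher sidebands have been used to cancel Lamb-Dicke corrections order by order in entangling gates [9], and to design nonlinear phase gates [10]. General Hamiltonians can be synthesized when many wavelengths are available [11]. Modulating the trapping potential squeezes the motion without any wavelength restriction [12], but requires a control beyond the laser.

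In this Letter, we use only the resources of Ref. [3]: one spin, one mode and one beam with fixed $\eta$. We construct waveforms that prepare squeezed Fock states and their superpositions exactly, to all orders in $\eta$ and for unlimited $r$. We then give a drive for which the correction in Eq. (2) decreases with squeezing. Both constructions come with matching lower bounds. The work is analytical, and the proofs are in the Supplemental Material. Throughout, $c>0$ and the constants in $O(\cdot)$ are absolute, except in the expansions in $\eta$ in Eqs. (2) and (12).

For trap frequency $\omega$ and complex laser envelope $\Omega(t)$, the interaction-picture Hamiltonian is

$$H(t)=\tfrac12\Omega(t)\,\sigma_+D(i\eta e^{i\omega t})+{\rm h.c.},\qquad D(\beta)=e^{\beta a^\dagger-\beta^*a}. \tag{3}$$

We measure cost by the pulse area $\Theta=\int|\Omega|\,dt$. A drive on any set of resonant sidebands is periodic in $\theta=\omega t$. We write it as $\Omega=2\pi\Omega_0\,d\mu/d\theta$ and call the complex measure $\mu$ the waveform. Its total variation $\|\mu\|$ is the mean Rabi frequency in units of $\Omega_0$. In the resolved-sideband limit,

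$$\bar H=\tfrac12\Omega_0(\sigma_+A+{\rm h.c.}),\qquad A=\int D(i\eta e^{i\theta})\,d\mu(\theta), \tag{4}$$

where $\mu$ may vary slowly. "Exact" below refers to Eq. (4), with no expansion in $\eta$ and no Fock-space cutoff. A protocol spread over $M$ trap periods is reproduced by Eq. (3) with error at most $\Theta^2/4M$.

In the squeezed basis the recoil operator is $D(i\eta e^{i\theta})=e^{\alpha K^\dagger-\alpha^*K}$, with $\alpha=-\eta e^{r}\sin\theta+i\eta e^{-r}\cos\theta$. The available displacements thus lie on the ellipse

$$|\alpha|^2-\tanh(2r)\,{\rm Re}\,\alpha^2=\lambda^2,\qquad \lambda=\frac{\eta}{\sqrt{\cosh 2r}}. \tag{5}$$

The two-tone drive uses the whole ellipse, including its distant tips. Our waveforms concentrate on the parts closest to the origin.

We begin with the squeezed vacuum. If $A$ is Hermitian and the spin is in $|+\rangle=(|{\uparrow}\rangle+|{\downarrow}\rangle)/\sqrt2$, the motion evolves under $A$ alone. The components of $A|\zeta,0\rangle$ are proportional to the moments $\int\alpha^ke^{-|\alpha|^2/2}d\mu$. Pure squeezing requires all of these to vanish except $k=2$, which is a Dirichlet problem on the ellipse.

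Let $z(\alpha)$ map the interior of the ellipse conformally onto the unit disc, with $z(0)=0$ and $z'(0)=1/\rho>0$. This map is known in terms of elliptic functions [13]. With $dm=d(\arg z)/2\pi$, the solution is

$$d\mu=e^{|\alpha|^2/2}f\,dm,\qquad f=-2\,{\rm Im}(z^2)/\rho^2 . \tag{6}$$

At $r=0$ this is the usual pair of second sidebands. If the waveform is updated as $r$ grows at the rate $dr/dt=\Omega_0/2$, the ion remains in an exact squeezed vacuum, whatever the value of $\eta$.

Excited states require a correction to Eq. (6). Its relative size is governed by the area $\pi\eta^2$ of the ellipse, which squeezing does not change. This leads to our main result.

*Let $|\psi\rangle=\sum_{k=0}^n\psi_k|k\rangle$ be normalized, with $\psi_n\neq0$. Suppose that either*

$$50\,\eta\, n^{3/2}\le|\psi_n|, \tag{7}$$

*or $\psi$ has definite parity and*

$$n\eta^2\le 1/50,\qquad \arccos|\psi_n|+11n^2\eta^2\le1.2 . \tag{8}$$

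*Then, for every $r\ge0$, a drive of finite area takes $|{\downarrow}\rangle|0\rangle$ exactly to $|+\rangle S(r)|\psi\rangle$, up to a global phase. For $\eta\le0.4$ its area satisfies*

$$\Theta\le 2\,\frac{e^{2r}-1}{\eta^2}+O\!\left(1+\frac{\sqrt n}{\eta}\right). \tag{9}$$

*Conversely, for any $\eta$ and $\psi$, every drive that takes the motion from $|0\rangle$ exactly to $S(r)|\psi\rangle$, under Eq. (3) or Eq. (4), has*

$$\Theta\ge0.55\left(\frac{e^{2r}-1}{\eta^2}+\ln|\psi_n|\right). \tag{10}$$

Equation (7) holds for every finite superposition once $\eta$ is below a threshold independent of $r$. For a Fock state, Eq. (8) holds if $n\eta\le0.33$ and $n\eta^2\le0.02$. At the value $\eta=0.05$ of Ref. [3], it covers $|\zeta,n\rangle$ for all $n\le6$, as well as the equal superpositions of $|\zeta,0\rangle$ and $|\zeta,2\rangle$. These are the states reported there, now without any restriction on the squeezing.

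We turn next to the Hamiltonian (1) itself. Let $\tan\theta_0=e^{-2r}$. At the phases $-\theta_0,\ \theta_0,\ \pi-\theta_0,\ \pi+\theta_0$, the ellipse passes through the corners $\alpha_j=\lambda e^{i\pi/4}i^j$ of a square. Four short flashes at these phases give

$$A_4=-\frac1{4\lambda^2}\sum_{j=0}^3\alpha_j\,e^{\alpha_jK^\dagger-\alpha_j^*K},\qquad\|\mu\|=\frac1\lambda . \tag{11}$$

This mean Rabi frequency equals the root-mean-square value of the two-tone drive at the same $\Omega_0$. The standard matrix elements of the displacement operator give

$$\langle\zeta,n-1|A_4|\zeta,n\rangle=\frac{e^{-\lambda^2/2}L^{(1)}_{n-1}(\lambda^2)}{\sqrt n}=\sqrt n\left[1-\frac{n\eta^2}{2\cosh2r}+O(\eta^4)\right]. \tag{12}$$

These are the couplings of an unsqueezed ladder with the smaller Lamb-Dicke parameter $\lambda$. The leading deviation from $\sqrt n$ is reduced from Eq. (2) by the factor $\cosh^22r$. For $\eta=0.05$, $r=1$ and $n=7$, it falls from 3.3% to 0.23%.

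Unwanted couplings to other levels are controlled as well. Let $\Pi_N$ project onto the states $|\zeta,k\rangle$ with $k\le N$. For all $\eta$, $r$ and $N$,

$$\|(A_4-K)\Pi_N\|,\ \ \|(A_4^\dagger-K^\dagger)\Pi_N\|\ \le\ \tfrac43\lambda^2(N+2)^{3/2}. \tag{13}$$

The operator $A_4^\dagger$ is also of the form (4), so $H_+$ is obtained with the same accuracy. This scaling is optimal. For $N\ge3$, every waveform, of any amplitude and bandwidth, obeys

$$\|\Pi_N(A-K)\Pi_N\|\ge c\,\sqrt N\,\min(\lambda^2N,\,1). \tag{14}$$

The number of levels on which one periodically modulated beam can reproduce Eq. (1) therefore grows as $\cosh(2r)/\eta^2$, and no faster.

Timing light to the motion is familiar from stroboscopic measurements and spin-dependent kicks [14], but ideal flashes are not essential here. The drive (11) contains only odd sidebands $k$, with amplitudes proportional to $\cos(k\theta_0+\pi/4)$. The tones $k=\pm1$ are exactly those of Ref. [3]. Since sideband $k$ is of order $\eta^{|k|}$, adding only the tones $k=\pm3$ already yields the $\eta^2$ term of Eq. (12). More generally, the Fejér means of $\mu$ have finitely many tones and no larger area, and they converge to $A_4$ on any fixed number of levels.

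The flashes also prepare arbitrary superpositions, and more cheaply than Eq. (10) when a small error is allowed. Let $\eta\le0.4$, $\lambda(n+1)\le1$, $0<\epsilon<1/2$ and $L=\ln(1/\epsilon)$. Starting from $|{\downarrow}\rangle|0\rangle$, any superposition of $|\zeta,0\rangle,\dots,|\zeta,n\rangle$ can be prepared with

$$\text{norm error }\ O\big(\epsilon+\lambda^2(n+1)^2\big),\qquad \Theta=O\!\left(\frac{\sqrt n+\sqrt L}{\lambda}+\frac{L^2}{\epsilon}\right). \tag{15}$$

On the other hand, any drive that prepares $|\zeta,n\rangle$ with norm error $\delta$ has

$$\Theta\ge\big[(1-\sqrt3\,\delta)\,e^r\sqrt{2n+1}-1\big]/\eta . \tag{16}$$

At fixed small error and large $r$, the optimal area for $|\zeta,n\rangle$ is thus of order $e^r\sqrt{n+1}/\eta$. For exact preparation under Eq. (8), it is of order $e^{2r}/\eta^2$.

The optical wavelength therefore sets a price for squeezing, but no upper limit. Other limits remain. We have optimized pulse area rather than peak power, and the bandwidth needed grows with $r$. We have not treated spectator modes, heating, or the trap-frequency offsets and fluctuations to which Ref. [3] attributes its loss of contrast. We also leave open whether exact preparation is always possible outside conditions (7) and (8). The most direct test would be to add the two third sidebands to the experiment of Ref. [3] and compare the Rabi frequencies with Eq. (12).

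## Supplemental Material

*Averaging.* Cut a protocol for Eq. (4) into $M$ slices of equal area. Apply the integrated waveform of each slice during one trap period. The propagators of Eqs. (3) and (4) for that slice have the same first-order Dyson term. By unitarity, each remainder has norm at most $\frac12(\Theta/2M)^2$. Summing over slices gives the error $\Theta^2/4M$.

*Derivation of Eq. (2).* Normal ordering the two first sidebands gives

$$A=K-\tfrac12\eta^2(K+a^\dagger Ka)+O(\eta^4).$$

Substituting $a=K\cosh r-K^\dagger\sinh r$ gives $\langle\zeta,n-1|a^\dagger Ka|\zeta,n\rangle=\sqrt n\,(n\cosh2r-1)$, and Eq. (2) follows.

*Estimates on the ellipse.* Fix an intermediate squeezing $s\ge0$. The semi-axes are $u=\eta e^s$ and $v=\eta e^{-s}$, and $\lambda=\eta/\sqrt{\cosh2s}\le\min(\eta,\sqrt2\,v)$. The measure $m$ is harmonic measure at the center, so $\int h\,dm=h(0)$ for harmonic $h$.

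Norms of functions are taken in $L^2(m)$. Let $\mathcal H$ be the closure of the polynomials in $\alpha$, and $\mathcal H_0$ the subspace vanishing at $0$. The spaces $\mathcal H_0$ and $\overline{\mathcal H_0}$ are orthogonal. Define $(Ih)(\alpha)=\int_0^\alpha h$. We claim that on $\mathcal H$

$$\|I\|\le\kappa:=\sqrt e\,\lambda,\qquad\text{and hence}\qquad u\kappa\le\sqrt{2e}\,\eta^2. \tag{S1}$$

The proof uses Uchiyama's subharmonicity argument [15]. Let $g\ge0$ be the Green function with pole at $0$, so that $\int F\,dm=F(0)+\iint g\,\Delta F$. For polynomial $h$, the choice $F=|Ih|^2$ gives $\|Ih\|^2=4\iint g|h|^2$.

Now let $U=({\rm Re}\,\alpha)^2/u^2+({\rm Im}\,\alpha)^2/v^2$. It equals 1 on the ellipse and has $\Delta U=4/\lambda^2$. Moreover,

$$\Delta(e^U|h|^2)=e^U\big(|h|^2\Delta U+4|h'+h\,\partial_\alpha U|^2\big)\ge4|h|^2/\lambda^2 .$$

The choice $F=e^U|h|^2$ therefore gives $e\|h\|^2\ge\|Ih\|^2/\lambda^2$, which proves (S1).

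We also need some moments. Averaging Eq. (5) gives $\|\alpha\|^2=\lambda^2$. Squaring $|\alpha|^2=\lambda^2+\tanh(2s)\,{\rm Re}\,\alpha^2$ and averaging gives $\|\alpha^2\|^2\le\lambda^4+\frac12\|\alpha^2\|^2$. Finally, $\int|\alpha|^{2k}dm\le u^k\|\alpha^k\|\le k!\,(u\kappa)^k$, because $\alpha^k=k!\,I^k1$. Thus

$$\|I1\|=\lambda,\qquad\|I^21\|\le\frac{\lambda^2}{\sqrt2},\qquad\int e^{|\alpha|^2}dm\le\frac1{1-u\kappa}\quad\text{if }u\kappa<1. \tag{S2}$$

The map $z$ is odd, and $\rho\ge v$ by the Schwarz lemma. So $f=i(z^2-z^{*2})/\rho^2$ is real and even. Expanding $h\in\mathcal H$ in powers of $z$, we find

$$|f|\le2/v^2,\qquad\|f\|\le\sqrt2/v^2,\qquad\int fh\,dm=-\tfrac i2h''(0). \tag{S3}$$

*A waveform that excites no level above $n$.* Put the spin in $|+\rangle$, use $ds=\Omega_0dt/2$ as the time variable, and write the motional state as $S(s)|\phi(s)\rangle$. We take

$$d\mu=e^{|\alpha|^2/2}(f+w)\,dm,\qquad w(-\alpha)=w(\alpha)^*.$$

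Then $A$ is bounded and Hermitian. With $\tilde A=S^\dagger AS$, the Schrödinger equation becomes

$$i\,\frac{d\phi}{ds}=(\tilde A-G)\phi,\qquad \tilde A=\int(f+w)\,e^{\alpha a^\dagger}e^{-\alpha^*a}\,dm,\qquad G=\tfrac i2(a^2-a^{\dagger2}). \tag{S4}$$

Note that $G=\ell(e^{\alpha a^\dagger}e^{-\alpha^*a})$, where $\ell(F)=\frac i2(\partial_{\alpha^*}^2-\partial_\alpha^2)F|_{\alpha=0}$.

Suppose that $\phi$ is supported on levels $\le n$, with $\phi_n\ne0$. Expanding the exponentials gives, for $k\ge0$,

$$\langle n+k|e^{\alpha a^\dagger}e^{-\alpha^*a}|\phi\rangle=\phi_n\sqrt{\frac{(n+k)!}{n!}}\;T\,\frac{\alpha^k}{k!}, \tag{S5}$$

where

$$T=\sum_{l=0}^n\gamma_l\sum_{j=0}^{n-l}\binom{n-l}{j}(-\alpha^*)^jI^{\,j+l},\qquad\gamma_l=\frac{\phi_{n-l}}{\phi_n}\sqrt{\frac{n!}{(n-l)!}}.$$

Let $T_1$ collect the terms with $j\ge1$. For polynomial $h$, the terms with $j=0$ are analytic, and by (S3) the functional $\ell$ agrees on them with integration against $f$. Also $\ell(T_1h)=0$, since every monomial in $T_1h$ contains both $\alpha$ and $\alpha^*$. Hence $(\tilde A-G)\phi$ has no component above level $n$ provided that

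$$\int w\,Th\,dm=-\int f\,T_1h\,dm\qquad\text{for all }h\in\mathcal H_0. \tag{S6}$$

For $n=0$ we have $T=1$, and $w=0$ is a solution for every $\eta$. Then $(\tilde A-G)|0\rangle=0$, which proves Eq. (6).

For $n\ge1$, both (7) and (8) imply $n\eta^2\le1/50$. Define

$$\sigma=(1+u\kappa)^n\le1.048,\qquad\Gamma=\sum_{l\ge1}|\gamma_l|\kappa^l,\qquad B=n\kappa\|\alpha f\|\le3.3\,n\lambda^2/v^2,$$

where the bounds follow from (S1)–(S3). Using $|\alpha|\le u$ and $(\sigma-1)/u\le n\kappa\sigma$, we obtain

$$\|T-1\|\le(1+\Gamma)\sigma-1,\qquad\Big|\int f\,T_1h\,dm\Big|\le(1+\Gamma)\sigma B\,\|h\|.$$

Assume $\Gamma<0.15$, so that $(1+\Gamma)\sigma\le1.2052$. We seek $w$ in the form $w(\alpha)=y(\alpha)+y(-\alpha)^*$ with $y\in\overline{\mathcal H_0}$. Then $\|w\|=\sqrt2\,\|y\|$, and (S6) reads

$$\int yh\,dm=-\int w\,(T-1)h\,dm-\int f\,T_1h\,dm .$$

By the Riesz representation theorem, this is a fixed-point equation for $y$. Its Lipschitz constant is at most $\sqrt2\times0.2052<0.2903$. It therefore has a unique solution, and

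$$\|w\|\le\frac{\sqrt2\times1.2052}{1-0.2903}\,B\le2.41B. \tag{S7}$$

If $\phi$ has definite parity, only even $l$ occur and $T$ commutes with $\alpha\to-\alpha$. Uniqueness then makes $w$ even, so $\tilde A$ preserves parity.

*Proof of exact preparation.* With this choice of $w$, Eq. (S4) is a norm-preserving ordinary differential equation on $\mathbb C^{n+1}$, defined wherever $\Gamma<0.15$.

Its right-hand side is continuous in $(s,\phi)$. Indeed, the inverse map $\alpha(z)$ depends continuously on $s$ in the $C^1$ norm on the closed disc, by boundary regularity for smoothly varying domains or by the explicit formula [13]. After pulling back to the disc, $T$ is then continuous in operator norm, and so the fixed point is continuous.

Peano's theorem gives a local solution, in the parity subspace if (8) applies. We run it backward from $\phi(r)=\psi$ and show that it extends to $s=0$.

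Equation (S5) with $k=0$ gives

$$\frac{d\phi_n}{ds}=-i\phi_n\left[\int(f+w)\,T1\,dm-\ell(T1)\right].$$

The $l=0$ part of $T1$ is the Laguerre polynomial $L_n(|\alpha|^2)$, which is real and even. It is annihilated by $\ell$ and its integral against $f+w$ is real, so it changes only the phase of $\phi_n$.

For $l\ge1$, the estimates above with $h=I^l1$ bound the contribution to the bracket by $\sigma(B+\|w\|)\,|\gamma_l|\,\|I^l1\|$. By (S7), $\sigma(B+\|w\|)\le12n\lambda^2/v^2$.

Write $|\phi_n|=\cos\chi$ and use $|\gamma_l|\le n^{l/2}|\phi_{n-l}/\phi_n|$. The Cauchy-Schwarz inequality gives

$$\left|\frac{d\chi}{ds}\right|\le\frac{12n\lambda^2}{v^2}\Big(\sum_l n^l\|I^l1\|^2\Big)^{1/2},\qquad\Gamma\le\tan\chi\,\Big(\sum_l(n\kappa^2)^l\Big)^{1/2}. \tag{S8}$$

The first inequality holds wherever $\chi>0$, which suffices to bound the growth of $\chi$. The sums run over $l\ge1$, or over even $l\ge2$ for definite parity.

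Under (7) we have $n\kappa^2\le e/2500$. By (S1) and (S2), the first square root in (S8) is at most $1.001\sqrt n\,\lambda$. Since $\lambda^2\le2v^2$ and $\int_0^\infty\lambda\,ds\le\sqrt2\,\eta$, the angle $\chi$ grows by at most $34n^{3/2}\eta\le0.68|\psi_n|$. Thus $|\phi_n|\ge0.32|\psi_n|$, and

$$\Gamma\le\frac{1.001\sqrt{en}\,\eta}{0.32\,|\psi_n|}<0.11 .$$

Under (8) we have $n\kappa^2\le0.0544$, and the first square root is at most $0.7083\,n\lambda^2$. Hence $|d\chi/ds|\le8.5\,n^2\lambda^4/v^2$. Since

$$\int_0^\infty\frac{\lambda^4}{v^2}\,ds=\Big(\frac\pi4+\frac12\Big)\eta^2,$$

the angle grows by less than $11n^2\eta^2$. Thus $\chi\le1.2$, and $\Gamma\le0.0545\tan(1.2)<0.141$.

In both cases these bounds hold at $s=r$ and keep the solution in a compact subset of its domain. The solution therefore reaches $s=0$, at a state $\phi(0)$ supported on levels $\le n$.

The state $|+\rangle|\phi(0)\rangle$ is prepared exactly by the method of Refs. [2,8], which we recall in reverse. For $k=n,\dots,1$, a carrier pulse empties $|{\uparrow},k\rangle$, and a red-sideband pulse then empties $|{\downarrow},k\rangle$. A last carrier pulse leaves $|{\downarrow},0\rangle$. For $n\ge1$ the required matrix elements are within a few percent of $1$ and $\eta\sqrt k$, because $n\eta^2\le1/50$. For $n=0$ the only one needed is $e^{-\eta^2/2}\neq0$. When $\eta\le0.4$, these pulses have total area $O(1+\sqrt n/\eta)$.

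Applying the waveforms $\mu$ in forward order, from $s=0$ to $s=r$, now gives $|+\rangle S(r)|\psi\rangle$. Their size is bounded by

$$\|\mu\|\le(\|f\|+\|w\|)\Big(\int e^{|\alpha|^2}dm\Big)^{1/2}.$$

This is finite for every $\eta$. For $n\ge1$ we have $\|w\|\le16n\le0.32/v^2$ and $u\kappa\le0.047$. For $n=0$ and $\eta\le0.4$ we have $w=0$ and $u\kappa\le0.374$. In both cases (S2) and (S3) give $\|\mu\|\le2/v^2$. The area of this stage is $2\int_0^r\|\mu\|\,ds\le2(e^{2r}-1)/\eta^2$, which proves Eq. (9).

*Proof of Eqs. (10) and (16).* Let $Y=(a-a^\dagger)/2i$, so that $S^\dagger YS=e^rY$. For $x>0$,

$$e^{xY}D(\beta)e^{-xY}=e^{x\,{\rm Im}\beta}D(\beta).$$

Hence $e^{xY}He^{-xY}$ is bounded, and its anti-Hermitian part has norm at most $\frac12|\Omega|\sinh x\eta$. The same holds for the average $\bar H$. The final state $\Psi$ therefore satisfies

$$\|e^{xY}\Psi\|^2\le e^{\Theta\sinh x\eta}\,\|e^{xY}|0\rangle\|^2=e^{\Theta\sinh x\eta+x^2/2}.$$

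For the target state, normal ordering gives

$$\|e^{xY}S\psi\|^2=e^{x^2e^{2r}/2}\,\|e^{-ixe^ra}\psi\|^2\ge e^{x^2e^{2r}/2}\,|\psi_n|^2 .$$

Taking $x=2/\eta$ and using $2/\sinh2>0.55$ gives Eq. (10).

Similarly, $\|[Y,H]\|\le\eta|\Omega|/2$ implies $\|Y\Psi\|\le(1+\eta\Theta)/2$. Let $\Phi$ be $|\zeta,n\rangle$ times any spin state. Then $\|Y\Phi\|=\frac12e^r\sqrt{2n+1}$ and $\|Y^2\Phi\|\le\sqrt3\,\|Y\Phi\|^2$. If $\|\Psi-\Phi\|\le\delta$, then

$$\|Y\Psi\|\,\|Y\Phi\|\ge|\langle Y^2\Phi|\Psi\rangle|\ge(1-\sqrt3\,\delta)\,\|Y\Phi\|^2,$$

which gives Eq. (16).

*Proof of Eq. (13).* Define Hermitian operators $Q_j$ by $iQ_j=\alpha_jK^\dagger-\alpha_j^*K$. Pairing opposite corners of the square and using $\alpha_0^2+\alpha_1^2=0$, we obtain

$$A_4-K=-\frac{i}{2\lambda^2}\sum_{j=0,1}\alpha_j\,(\sin Q_j-Q_j).$$

Now use $|\sin q-q|\le|q|^3/6$ together with

$$\|Q_j^3\Pi_N\|\le8\lambda^3\sqrt{(N+1)(N+2)(N+3)}\le8\lambda^3(N+2)^{3/2}.$$

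This gives Eq. (13), and the argument for the adjoint is identical.

The same flashes with equal weights $1/4$ give the carrier $\frac12(\cos Q_0+\cos Q_1)$. On the range of $\Pi_N$ it differs from the identity by at most $2\lambda^2(N+2)$.

*Proof of Eq. (14).* Commuting $e^{\alpha K^\dagger-\alpha^*K}$ with $K$ or $K^\dagger$ multiplies it by $\alpha$ or $\alpha^*$, respectively. By Eq. (5), every $A$ of the form (4) therefore satisfies $\mathcal LA=\lambda^2A$, where

$$\mathcal LX=[K,[K^\dagger,X]]-\tfrac12\tanh(2r)\big([K,[K,X]]+[K^\dagger,[K^\dagger,X]]\big).$$

In contrast, $\mathcal LK=0$. For any finite matrix $C$ in the squeezed basis, moving the commutators inside the trace gives

$$\lambda^2\,{\rm Tr}(CK)={\rm Tr}\big[(\mathcal LC-\lambda^2C)(A-K)\big]. \tag{S9}$$

Take $C=K^\dagger p(\hat N)$, where $\hat N=K^\dagger K$, $p(k)=\max(P-k,0)^2$ and $P=N-2$. Let $\nabla$ denote the forward difference, and put $q(k)=(k+1)p(k)-kp(k-1)$. Then

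$$[K^\dagger,[K^\dagger,C]]=K^{\dagger3}\,\nabla^2p(\hat N),\qquad[K,[K,C]]=\nabla q(\hat N)\,K,\qquad[K,[K^\dagger,C]]=-K^\dagger\,\nabla q(\hat N).$$

Here $|\nabla^2p|\le2$ and vanishes for $k\ge P$, while $|\nabla q|\le6P+2$ and vanishes for $k>P$. Each of the three operators is thus supported on levels $\le N$ and has at most $P+1$ nonzero entries, each of size $O(P^{3/2})$.

The trace norms are therefore $\|\mathcal LC\|_1=O(P^{5/2})$ and $\|C\|_1=O(P^{7/2})$. On the other side of (S9),

$${\rm Tr}(CK)=\sum_k(k+1)p(k)=\frac{P(P+1)^2(P+2)}{12}.$$

It follows that $\|\Pi_N(A-K)\Pi_N\|\ge c\lambda^2P^{3/2}/(1+\lambda^2P)$. After adjusting $c$, this is Eq. (14).

*Proof of Eq. (15).* The ideal Law-Eberly sequence in a squeezed basis takes $|\zeta,0\rangle$, with any known spin state, to any superposition of levels $\le k$. Its $j$th sideband pulse has $\Omega_0t\le\pi/\sqrt j$, each carrier pulse has $\Omega_0t\le\pi$, and the state during step $j$ stays within levels $\le j$. Replace the ideal couplings by flashes. Duhamel's formula, Eq. (13) and the carrier bound then give

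$$\text{error }\ O\big(\lambda^2(k+1)^2\big),\qquad\text{area }\ O\big(\sqrt k/\lambda+k+1\big). \tag{S10}$$

With $k=n$, this is the last stage of the protocol. It remains to supply the squeezed vacuum.

Let $r_0$ be the smallest $s\ge0$ with $\lambda(s)^2L^2\le\epsilon$, or $r$ if that is smaller. Prepare $S(r_0)|0\rangle$ exactly. By Eq. (9), this costs area $O(1+L^2/\epsilon)$.

Next, increase the squeezing from $r_0$ to $r$ in $J$ steps of size 1, except that the last may be shorter. At step $j=0,\dots,J-1$, work in the basis with squeezing $r_0+j$ and write $\lambda_j=\lambda(r_0+j)$. Use (S10) to prepare the next squeezed vacuum, truncated at level

$$k_j=\big\lceil C_0\,[L+\min(j,J-j)]\big\rceil .$$

The discarded tail has norm at most $(\tanh1)^{k_j/2}$. For a large enough absolute constant $C_0$, these tails sum to $O(\epsilon)$.

Since $\lambda_j$ decreases geometrically, the flash errors sum to $O(\sum_j\lambda_j^2k_j^2)=O(\lambda_0^2L^2)=O(\epsilon)$. Since also $\lambda_j^2k_j=O(1)$, the areas sum to $O(\sum_j\sqrt{k_j}/\lambda_j)=O(\sqrt L/\lambda)$. Adding the last stage and using $\lambda(n+1)\le1$ gives Eq. (15).
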